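# Almost Linear Algorithms to Compute Convex Dilations, Distance Transformations and Local Thickness in Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**—Dilation, distance transformation and local thickness are envelope computations on a grid. The classical linear time algorithms need the structuring function to be separable. We show that convexity is enough for almost linear time. For an image with $N$ points in any fixed dimension, the grey-level dilation by any convex structuring element, and the distance transformation and local thickness for any norm, are computed exactly in $N^{1+o(1)}$ operations. The same bound holds for $(\max,+)$ convolution with any concave kernel, exactly for polynomially bounded integer kernels and integer images. In the Euclidean case, a simpler algorithm gives the exact local thickness and the dilation by a ball in $O(N\log N)$ operations, and the dilation by any isotropic concave function in $O(N\log^2N)$.

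## 1 INTRODUCTION

Many operations of shape analysis place a copy of one function at every point of an image and take the upper envelope of the copies. Paraboloids give the squared Euclidean distance transformation and its reverse (REDT). Flat convex sets give the dilations of mathematical morphology, and hemispheres give the rolling ball filter [2]. Balls weighted by their radii give the local thickness [3], that is, the radius of the largest inscribed ball containing each point.

A paraboloid is a sum of functions of one coordinate each, so its envelope can be computed by $d$ passes of a one-dimensional algorithm. This yields linear time algorithms for the distance transformation [4], [5], [6] and the discrete Legendre transform [7]. Coeurjolly and Montanvert [1] obtained in this way the REDT and a reversible subset of the medial axis. However, quadratics are essentially the only functions that are both separable and isotropic [8].

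Beyond separability, the literature splits into several families. For flat dilations, boxes cost $O(1)$ per point [9]. Other shapes are decomposed into chords [10] or, for disks, into smaller sets [11], at a cost per point that grows with the radius. For distance transformations, axis-by-axis propagation extends to norms that are symmetric with respect to the axes [12]. For local thickness, the planar case yields to computational geometry [13], while in higher dimensions one either paints the balls one by one [3] or accepts an approximation [14], [15]. General range searching [16] gives about $N^{4/3}$ operations for Euclidean balls in dimension 3.

Finally, $(\max,+)$ convolution with one concave sequence takes linear time in dimension 1, by the matrix searching algorithm of Aggarwal et al. [17]. Its uses in higher dimensions, for instance in optimal transport [18] and knapsack problems [19], go through kernels that decompose along lines. To our knowledge, no exact $N^{1+o(1)}$ algorithm was known for general concave kernels in dimension $d\ge2$, nor for the local thickness or the grey-level dilation by a ball in dimension $d\ge3$.

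In this paper, we give such algorithms in every fixed dimension. They rest on one observation. Suppose that a center $p$ is a serious candidate for a point $x$, that $p'$ is one for $x'$, and that $x+p=x'+p'$. Then
$$x-p'=x'-p=\tfrac12\big((x-p)+(x'-p')\big).$$
By convexity, exchanging the centers improves one of the two points, unless the two displacements are nearly parallel or lie in a nearly flat part of the kernel. There are only $O(N)$ possible sums $x+p$, so the serious candidates can be gathered into subproblems of small total size.

Section 2 fixes the notation and recalls the one-dimensional tool. Section 3 treats the Euclidean case (Theorem 1). Section 4, which is independent of Section 3, treats arbitrary convex shapes and kernels (Theorem 2). Section 5 discusses related ideas and two applications.

## 2 $d$-DIMENSIONAL ENVELOPE TRANSFORMATIONS

The dimension $d$ is fixed, and hidden constants depend only on $d$. Let $\Omega=\{0,\dots,n-1\}^d$ and $N=n^d$. We write $|\cdot|$ for the Euclidean norm and count operations in the real RAM model. All algorithms are deterministic.

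**Definition 1 (Envelope transformation).** *Let $f$ be an image on $\Omega$ and $g$ a kernel on $\Omega-\Omega$, both with values in $\mathbb R\cup\{-\infty\}$. We want to compute*
$$H(x)=\max_{p\in\Omega}F\big(f(p),g(x-p)\big),\qquad x\in\Omega,\tag{1}$$
*together with a maximizing $p$, where $F$ is one of the rules*
$$F_+(t,y)=t+y,\qquad F_\wedge(t,y)=\min(t,y),\qquad F_\circ(t,y)=\begin{cases}t&\text{if }t+y>0,\\-\infty&\text{otherwise.}\end{cases}$$

Each rule is nondecreasing in both arguments. The main examples are the following.

| Transformation | Rule | $f$ | $g(v)$ |
|---|---|---|---|
| Dilation, $(\max,+)$ convolution | $F_+$ | arbitrary | structuring function |
| Flat dilation by $K$ | $F_+$ | arbitrary | $0$ on $K$, $-\infty$ elsewhere |
| REDT (keep $H>0$) | $F_+$ | squared radii | $-\lvert v\rvert^2$ |
| Distance transformation (negated) | $F_\wedge$ | $0$ on the background, $-\infty$ elsewhere | $-\lVert v\rVert$ |
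| Local thickness | $F_\circ$ | distance to the background | $-\lVert v\rVert$ |

**Definition 2 (Concave kernels).** *A kernel is concave if it is the restriction to the lattice of a concave function with values in $\mathbb R\cup\{-\infty\}$. It is quasi-concave if it is the restriction of a function with convex superlevel sets.*

We extend kernels by $-\infty$ outside $\Omega-\Omega$, which preserves both properties. Nothing is assumed about $f$.

**Proposition 1 ([17]).** *Let $M$ be a matrix whose entries can be evaluated in constant time. Suppose that, for $i<i'$ and $j<j'$, $M_{ij'}\ge M_{ij}$ implies $M_{i'j'}\ge M_{i'j}$. Then the position of the rightmost maximum of row $i$ is nondecreasing in $i$, and all these positions can be found in time linear in the number of rows and columns. The same holds with strict inequalities and leftmost maxima.*

## 3 EUCLIDEAN TRANSFORMATIONS

### 3.1 Definitions

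In this section, $d\ge 2$, $f$ is real-valued and $H(x)=\max_p\Phi(f(p),|x-p|)$. There are two cases.

- **Isotropic dilation.** Here $\Phi(t,r)=t+\psi(r)$. The profile $\psi$ is concave, nonincreasing, finite at $0$, and can be evaluated in constant time. It may take the value $-\infty$. We set $\psi(r)=\psi(0)$ for $r<0$, and $\Theta(z,r)=z-\psi(r)$.
- **Thickness.** Here $\Phi(t,r)=t$ if $r<t$, and $-\infty$ otherwise. We set $\Theta(z,r)=\max(z,r)$.

In both cases $\Phi$ is nonincreasing in $r$, and
$$\Phi(t,r)>z\iff t>\Theta(z,r).\tag{2}$$
For dilations, $z$ will always be finite.

**Proposition 2.** *Let $a_1\le a_2\le\cdots$ and $b_1\le b_2\le\cdots$ be finite sequences carrying values $z_i$ and $t_j$. In linear time, one can find for each $i$ an index $j(i)$ maximizing $\Phi(t_j,a_i-b_j)$, and for each $j$ an index $i(j)$ minimizing $\Theta(z_i,a_i-b_j)$. Both maps are nondecreasing, $j(i)$ depends only on $a_i$, and $i(j)$ depends only on $b_j$.*

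**Proof.** We apply the first form of Proposition 1 to $M_{ij}=\Phi(t_j,a_i-b_j)$ and the second to $M'_{ji}=-\Theta(z_i,a_i-b_j)$. Let $i<i'$ and $j<j'$. Of the four differences involved, $a_{i'}-b_j$ is the largest.

Consider a dilation. If $\psi(a_{i'}-b_j)=-\infty$, the conclusion for $M$ is trivial and the premise for $M'$ is false. Otherwise all four values are finite, and both implications follow from the concavity inequality
$$\psi(a_i-b_j)+\psi(a_{i'}-b_{j'})\ge\psi(a_i-b_{j'})+\psi(a_{i'}-b_j).$$

Consider thickness. Suppose that $M_{ij'}\ge M_{ij}$ and that $M_{i'j}$ is finite. Then $M_{ij}=t_j$, so $t_{j'}\ge t_j>a_{i'}-b_{j'}$, and $M_{i'j'}=t_{j'}\ge M_{i'j}$. Next, suppose that $\max(z_{i'},a_{i'}-b_j)<\max(z_i,a_i-b_j)$. The right side must equal $z_i$, so the inequality persists when $b_j$ is replaced by $b_{j'}$. □

The algorithm maintains for each $x$ the best value $z(x)$ found so far and the center that gives it. We first treat directly all pairs $(x,p)$ whose coordinates differ by at most 1.

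**Definition 3 (Separated pair).** *A separated pair of size $R$ consists of the sets $X,P$ of image points in two dyadic cubes of side $R$ that do not touch, but whose parent cubes do.*

Every remaining $(x,p)$ lies in exactly one product $X\times P$. For each power of two $R\le n$, there are $O(N/R^d)$ separated pairs, and we process them independently. In a separated pair, all distances are between $R$ and $4\sqrt d\,R$. After permuting and reflecting the axes, we may assume that $x_d-p_d>R$ on $X\times P$.

### 3.2 Tube Algorithm

Fix a separated pair, and two hyperplanes orthogonal to the last axis, at distance $4R$, that enclose it. We describe a line by its two crossing points with these hyperplanes. The lines joining $X$ to $P$ have bounded slopes, so their parameters lie in a cube of $\mathbb R^{2(d-1)}$ of side $64R$.

**Definition 4 (Tube).** *A tube $\tau$ of width $w$ is a half-open dyadic subcube of side $w$ of this parameter cube. A point belongs to $\tau$ if it lies on a line of $\tau$. The axis of $\tau$ is the line given by its lowest corner, and $u_\tau$ is the upward unit vector of the axis.*

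If $x\in X$ and $p\in P$ belong to $\tau$, both are within $O(w)$ of the axis. Hence $x-p$ makes an angle $O(w/R)$ with $u_\tau$, and
$$u_\tau\cdot(x-p)\le|x-p|\le u_\tau\cdot(x-p)+\delta,\qquad \delta=c\,w^2/R,\tag{3}$$
for a suitable constant $c$.

Each tube carries lists $X_\tau\subset X$ and $P_\tau\subset P$ of points that belong to it. We start with the largest tube and the lists $X,P$. At each width, we perform three steps, finishing each step in all tubes before starting the next.

1. **Update.** For each $x\in X_\tau$, find $p\in P_\tau$ maximizing $\Phi(f(p),u_\tau\cdot(x-p)+\delta)$. Raise $z(x)$ to $\Phi(f(p),|x-p|)$ if this value is larger.
2. **Trim.** Call $(x,p)\in X_\tau\times P_\tau$ *active* if $\Phi(f(p),u_\tau\cdot(x-p))>z(x)$. Delete from the lists of $\tau$ all points that are in no active pair of $\tau$.
3. **Split.** Replace $\tau$ by its $4^{d-1}$ subtubes of width $w/2$. Each inherits the listed points that belong to it. Discard tubes with an empty list.

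By (2) and Proposition 2, Steps 1 and 2 take linear time once the lists are sorted along $u_\tau$.

We stop when $w$ falls below a small constant times $1/R$. Three lattice points of a tube then span a triangle of area $O(Rw)<1/2$, so they are collinear. Along their common line, distances are differences of abscissas, and one last call to Proposition 2 treats the tube exactly.

**Proposition 3.** *At the end, $z(x)\ge\Phi(f(p),|x-p|)$ on $X\times P$. Moreover, after Step 1 at each width,*
$$z(x)\ge\Phi(f(p),|x-p|+\delta)\qquad\text{for all }(x,p)\in X\times P.\tag{4}$$

**Proof.** The following invariant holds for every $(x,p)$: either $z(x)\ge\Phi(f(p),|x-p|)$, or $x$ and $p$ are both listed in the current tube that contains the line $xp$. Step 3 clearly preserves it. If Step 2 deletes $x$ or $p$ from that tube, then $(x,p)$ is not active, and (3) gives the first alternative. The invariant proves the first claim.

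It suffices to check (4) in the second alternative. If Step 1 selects $p^*$, then by (3),
$$z(x)\ge\Phi(f(p^*),u_\tau\cdot(x-p^*)+\delta)\ge\Phi(f(p),u_\tau\cdot(x-p)+\delta)\ge\Phi(f(p),|x-p|+\delta).\qquad\square$$

### 3.3 Computational Cost

**Proposition 4.** *For each width and each $s\in\mathbb Z^d$, only $O(1)$ tubes have an active pair with $x+p=s$.*

**Proof.** Let $(x,p)$ and $(x',p')$ be active in $\tau$ and $\tau'$, with the same sum $s$. Put
$$v=x-p,\quad v'=x'-p',\quad \ell=u_\tau\cdot v,\quad \ell'=u_{\tau'}\cdot v',\quad t=f(p),\quad t'=f(p').$$
Both $|x-p'|$ and $|x'-p|$ equal $\mu=|v+v'|/2$. Activity and (4) give
$$\Phi(t,\ell)>\Phi(t',\mu+\delta),\qquad\Phi(t',\ell')>\Phi(t,\mu+\delta).\tag{5}$$

We claim that $(\ell+\ell')/2<\mu+\delta$. For a dilation, adding the two inequalities and using concavity gives $\psi((\ell+\ell')/2)>\psi(\mu+\delta)$, which proves the claim. For thickness, assume $t\ge t'$. The left sides in (5) are finite, so $\ell<t$ and $\ell'<t'\le t$. The second inequality forces $\Phi(t,\mu+\delta)=-\infty$, that is, $\mu+\delta\ge t$. The claim follows again.

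By (3), we obtain $|v|+|v'|-|v+v'|<4\delta$. Hence
$$\left|\frac v{|v|}-\frac{v'}{|v'|}\right|^2=\frac{(|v|+|v'|)^2-|v+v'|^2}{|v|\,|v'|}\le\frac{16\,\delta}{R}=O(w^2/R^2).$$
The lines $xp$ and $x'p'$ both pass through $s/2$, so their parameters differ by $O(w)$. The axis of $\tau$ passes within $O(w)$ of $x$ and $p$, whose heights differ by more than $R$. Its parameters are therefore within $O(w)$ of those of $xp$, and likewise for $\tau'$. Thus $\tau$ and $\tau'$ are at distance $O(w)$ in the parameter cube. □

**Proposition 5.** *A separated pair of size $R$ is processed in $O(R^d\log(2R))$ operations.*

**Proof.** Fix a width and a tube $\tau$. For each $x$ that survives Step 2, let $p(x)$ be the maximizer of $\Phi(f(p),u_\tau\cdot(x-p))$ given by Proposition 2. The pair $(x,p(x))$ is active.

The map $x\mapsto x+p(x)$ is injective. Indeed, if $u_\tau\cdot x<u_\tau\cdot x'$, then $u_\tau\cdot p(x)\le u_\tau\cdot p(x')$, so the sums differ. If $u_\tau\cdot x=u_\tau\cdot x'$, then $p(x)=p(x')$, so equal sums imply $x=x'$. The same argument applies to the surviving centers, using the minimizers of $\Theta$.

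Each trimmed list is therefore no longer than the number of distinct sums of active pairs of its tube. Since $X+P$ has at most $(2R)^d$ points, Proposition 4 bounds the total length of the trimmed lists by $O(R^d)$. Splitting multiplies this length by a constant.

Each direction used is parallel to an integer vector with entries $R^{O(1)}$. One radix sort thus orders all lists of a given width in time $O(R^d)$. There are $O(\log(2R))$ widths. □

**Theorem 1.** *On an image with $N$ points in fixed dimension, one can compute exactly:*

1. *the dilation by $\psi(|v|)$, for any concave nonincreasing $\psi$, in $O(N\log^2N)$ operations;*
2. *the flat dilation by a Euclidean ball of radius $r$, in $O(N\log(r+2))$ operations;*
3. *the map $\max\{f(p):|x-p|<f(p)\}$, for any $f$ with values in $[0,r]$ and Lipschitz constant $O(1)$, in $O(N\log(r+2))$ operations. This includes the Euclidean local thickness.*

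**Proof.** By Proposition 5, each size $R$ costs $O(N\log(2R))$. Summing over $R$ proves the first statement.

For the other two, only sizes $R\le r$ contribute. Call a separated pair *trivial* if all balls centered in $P$ have radius at most $R$, or all have radius greater than $4\sqrt d\,R$. In the first case there is nothing to do. In the second, it suffices to give $\max_Pf$ to all of $X$. Trivial pairs cost $O(N)$ per size.

When all radii equal $r$, nontrivial pairs occur for $O(1)$ sizes only, which proves the second statement.

In the third, a nontrivial $P$ contains a radius greater than $R$ and a radius $O(R)$. By the Lipschitz condition, at least a constant times $R^d$ image points within distance $O(R)$ of $P$ have $f=\Theta(R)$. We charge the pair to these points. Each point is charged by $O(1)$ pairs of $O(1)$ sizes. Hence the sum of $R^d$ over nontrivial pairs is $O(N)$, and Proposition 5 concludes. □

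## 4 TRANSFORMATIONS WITH ARBITRARY CONVEX SHAPES

### 4.1 Definitions and State of the Art

A polytope with a bounded number of facets can be handled by orthogonal range searching, and Section 3 relies on the curvature of the sphere. A general convex set mixes flat and curved parts at all scales. Its local shape is classically measured by Macbeath regions [20], [21].

**Definition 5 (Macbeath region).** *For a convex set $C$ and a point $q$, let $M(C,q)=\{a:q+a\in C,\ q-a\in C\}$.*

This set is convex and symmetric about the origin. Let $q,q'\in C$ and $\bar q=(q+q')/2$. Convexity gives
$$\tfrac12\big(M(C,q)+M(C,q')\big)\subset M(C,\bar q),\qquad\tfrac12(q-q')\in M(C,\bar q),\tag{6}$$
$$y\in\tfrac12M(C,\bar q)\ \Longrightarrow\ \tfrac12M(C,\bar q)\subset M(C,\bar q+y).\tag{7}$$

We also use the following fact about symmetric convex bodies of $\mathbb R^k$:
$$A'\subset A,\quad\operatorname{vol}A\le L\operatorname{vol}A'\ \Longrightarrow\ A\subset kL\,A'.\tag{8}$$
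To see this, let $a\in A$ have gauge $\mu$ with respect to $A'$. The chords of $A'$ parallel to $a$ have length at most $2|a|/\mu$. The projection of $A'$ along $a$ therefore has volume at least $\mu\operatorname{vol}A'/(2|a|)$. The Steiner symmetral of $A$ contains the double cone over this projection with apexes $\pm a$. Hence $\operatorname{vol}A\ge\mu\operatorname{vol}A'/k$.

The algorithm is recursive. An *instance* is problem (1) on a box with sides $n_1,\dots,n_k$, where $k\le d$, and its *size* is $m=n_1\cdots n_k$. For $F_\wedge$ and $F_\circ$, the kernel is quasi-concave. For $F_+$, it is concave, and its *oscillation* $\omega$ is the difference between its largest and smallest finite values. In that case, $\bar g$ denotes the least concave majorant of $g$. It agrees with $g$ on the lattice and has the same oscillation.

### 4.2 Coarse Transformation

Let $Q$ be an integer larger than a suitable constant, and suppose that all $n_i\ge Q$. Rescale the box to $[0,Q)^k$ and cut it into unit cells, indexed by $\{0,\dots,Q-1\}^k$. Every cell contains an image point. Put $B=(-1,1)^k$. If $x$ is in cell $I$ and $p$ is in cell $J$, then $x-p\in I-J+B$.

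Let $T_J$ be the maximum of $f$ in cell $J$. For each difference $V$ of two cell indices, let $G_V^+$ and $G_V^-$ be the maximum and minimum of $g$ on the lattice vectors in $V+B$. Define
$$Z_I=\max_JF(T_J,G^-_{I-J}).\tag{9}$$
We give every $x$ in cell $I$ a first candidate: the best center of a maximizing cell $J$. For the rule $F_+$, if $Z_I=-\infty$, we replace $Z_I$ by a real number below all finite values $f(p)+g(v)$.

If the first candidate of $x$ is not optimal, then $H(x)>Z_I$. In that case, the cell $J$ of any optimal center satisfies
$$F(T_J,G^+_{I-J})>Z_I.\tag{10}$$
We call a pair of cells $e=(I,J)$ *live* if (10) holds. For any pair $e=(I_e,J_e)$, we write $s_e=I_e+J_e$ and $v_e=I_e-J_e$.

**Definition 6 (Region of a pair).** *Let $e=(I,J)$.*

- *For $F_\wedge$ and $F_\circ$, put $S_e=\{V:F(T_J,G_V^+)>Z_I\}$, $C_e=\operatorname{conv}(S_e)+B$ and $A_e=M(C_e,v_e)$.*
- *For $F_+$, let $\hat g$ be the least concave function that is at least $G_V^+$ on $V+B$ for every $V$. Put $C=\{(v,c):c<\hat g(v)\}$, $c_e=Z_I-T_J$ and $q_e=(v_e,c_e)$. Let $A_e$ be the projection of $M(C,q_e)$ on $\mathbb R^k$, that is,*
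$$A_e=\{a:\hat g(v_e+a)+\hat g(v_e-a)>2c_e\}.\tag{11}$$

*If $T_J=-\infty$, then $A_e$ is empty.*

Each $A_e$ is empty or an open symmetric polytope contained in $QB$. If $e$ is live, then $B\subset A_e$. Given the numbers $T_J$ and $G_V^\pm$, all these polytopes and their volumes can be computed in $Q^{O(1)}$ operations.

For $F_+$ and an affine function $\lambda\ge\hat g$, we write $\gamma_\lambda(e)=\lambda(v_e)-c_e$. This number is positive whenever $A_e$ is nonempty.

We say that $e$ and $e'$ *collide* if $s_e+\frac12A_e$ meets $s_{e'}+\frac12A_{e'}$. The next proposition is the general form of the exchange argument.

**Proposition 6.** *If $e$ and $e'$ collide, then one of the crossed pairs $h\in\{(I_{e'},J_e),(I_e,J_{e'})\}$ satisfies*
$$A_e\subset4A_h,\qquad I_e-I_h\in3A_h,\qquad J_e-J_h\in3A_h,\tag{12}$$
*and, for $F_+$ and every affine $\lambda\ge\hat g$,*
$$\gamma_\lambda(e)\le4\gamma_\lambda(h).\tag{13}$$
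*The same $h$ satisfies these relations with $e'$ in place of $e$.*

**Proof.** Put $\Delta=s_{e'}-s_e$, which lies in $\frac12(A_e+A_{e'})$, and $\bar v=(v_e+v_{e'})/2$. The displacements of the two crossed pairs are $\bar v+\Delta/2$ and $\bar v-\Delta/2$. We first find $h$ such that
$$\tfrac14(A_e+A_{e'})\subset A_h,\qquad\tfrac14(v_e-v_{e'})\in A_h.\tag{14}$$

For $F_\wedge$ and $F_\circ$, the sets $S_e$ and $S_{e'}$ are nonempty, so $T_{J_e}>Z_{I_e}$ and $T_{J_{e'}}>Z_{I_{e'}}$.

- For $F_\wedge$, we have $S_e=\{V:G^+_V>Z_{I_e}\}$. Assume by symmetry that $Z_{I_e}\le Z_{I_{e'}}$, and take $h=(I_e,J_{e'})$.
- For $F_\circ$, we have $S_e=\{V:G^+_V>-T_{J_e}\}$. Assume by symmetry that $T_{J_e}\ge T_{J_{e'}}$, and take $h=(I_{e'},J_e)$.

In both cases $S_h=S_e\supset S_{e'}$. Applying (6) and (7) in $C_h$, with $y=\pm\Delta/2$, gives (14).

For $F_+$, put $\bar q=(q_e+q_{e'})/2$. Lift $\Delta$ to a vector $\hat\Delta\in\frac12(M(C,q_e)+M(C,q_{e'}))$, which lies in $M(C,\bar q)$ by (6). The points of the two crossed pairs have the same projections as $\bar q+\hat\Delta/2$ and $\bar q-\hat\Delta/2$, and the same sum $q_e+q_{e'}$. For one crossed pair $h$, the point $q_h$ is thus on or vertically below the corresponding point $\bar q\pm\hat\Delta/2$. Since $C$ is closed downwards, (7) gives $M(C,q_h)\supset\frac12M(C,\bar q)$. Projecting (6) yields (14).

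Moreover, the affine function $\Gamma(v,c)=\lambda(v)-c$ is positive on $C$, and $\bar q\pm\hat\Delta\in C$. Hence
$$\Gamma(q_h)\ge\Gamma(\bar q\pm\hat\Delta/2)\ge\tfrac12\Gamma(\bar q)=\tfrac14\big(\Gamma(q_e)+\Gamma(q_{e'})\big),$$
which proves (13).

Finally, (14) gives $A_e,A_{e'}\subset4A_h$, $\Delta/2\in A_h$ and $(v_{e'}-v_e)/2\in2A_h$. The vectors $I_{e'}-I_e$ and $J_{e'}-J_e$ equal $\Delta/2\pm(v_{e'}-v_e)/2$, so they lie in $3A_h$. Each cell of $h$ is the corresponding cell of $e$ or of $e'$, and (12) follows. □

We next show that a region is thin unless the kernel is nearly affine on it. Put $\rho=Q^{3/4}$. For $F_+$ and $A_e\ne\emptyset$, choose an affine function $\lambda_e\ge\hat g$ with $\lambda_e(v_e)=\hat g(v_e)$.

**Proposition 7.** *Suppose that $\frac\rho4B\subset A_e$. Then the rule is $F_+$, the oscillation $\omega$ is positive, and both $\gamma_{\lambda_e}(e)$ and $|\nabla\lambda_e|$ are $O(\omega/\rho)$.*

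**Proof.** Let $e=(I,J)$. For $F_\wedge$ or $F_\circ$, let $K$ be the convex hull of the lattice vectors $v$ with $F(T_J,g(v))>Z_I$. By quasi-concavity, every lattice vector of $K$ satisfies this inequality. We have $v_e+\frac\rho4B\subset C_e\subset K+2B$. Since $K$ is closed and convex, it contains $v_e+(\frac\rho4-2)B$, and hence $v_e+B$. Thus $F(T_J,G^-_{v_e})>Z_I$, which contradicts (9).

For $F_+$, the function $v\mapsto\sup_{v+2B}\bar g$ is concave and at least $G_V^+$ on $V+B$. It therefore dominates $\hat g$. As above, it follows that $\bar g$ is finite on $v_e+(\frac\rho4-2)B$.

On this cube, $\bar g$ and $\hat g$ are concave with oscillation at most $\omega$. Both are thus $O(\omega/\rho)$-Lipschitz on $v_e+3B$. This bounds $\nabla\lambda_e$, and gives
$$c_e<\hat g(v_e)\le\sup_{v_e+2B}\bar g\le G^-_{v_e}+O(\omega/\rho)\le c_e+O(\omega/\rho),$$
where the last inequality is (9). In particular, $\omega>0$. □

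### 4.3 Covering the Live Pairs

Call a pair $e$ *fat* if $\rho B\subset A_e$, and *thin* otherwise. The region of a thin pair lies in a slab of width $O(\rho)$, so its volume is $O(Q^{k-1/4})$.

**Proposition 8.** *In $Q^{O(1)}$ operations, one can find a family $\mathcal F$ of pairs and assign each live pair $e$ to some $\varphi\in\mathcal F$ so that, with $\kappa=2^{O(\sqrt{\log Q})}$:*

1. $\sum_{\varphi\in\mathcal F}\operatorname{vol}A_\varphi=O(Q^k)$;
2. *the set $\kappa A_\varphi$ contains $B$, $I_e-I_\varphi$ and $J_e-J_\varphi$;*
3. *if $\varphi$ is fat, then every $x$ in cell $I_e$ and $p$ in cell $J_e$ with $f(p)+g(x-p)>Z_{I_e}$ satisfy*
$$-\omega Q^{-1/3}\le g(x-p)-\lambda_\varphi(x-p)\le0.\tag{15}$$

**Proof.** For every collision $\{e,e'\}$, fix a pair $h$ given by Proposition 6, and say that $h$ *absorbs* $e$ and $e'$. Put $L=2^{\sqrt{\log Q}}$. Call a pair $e$ with nonempty region *terminal* if every $h$ that absorbs it has $\operatorname{vol}A_h\le L\operatorname{vol}A_e$.

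Start from a live pair $e=e_0$. As long as $e_i$ is not terminal, let $e_{i+1}$ absorb it with a volume more than $L$ times larger. The first volume is at least $2^k$, and all volumes are at most $(2Q)^k$. We therefore reach a terminal pair $e_j$ with $j\le k\sqrt{\log Q}$.

Among the terminal pairs so obtained, choose a maximal family $\mathcal F$ in which no two members collide. The sets $s_\varphi+\frac12A_\varphi$ are disjoint and lie in a cube of side $O(Q)$. This proves the first statement.

By maximality, $e_j$ collides with some $\varphi\in\mathcal F$, possibly itself. Assign $e$ to $\varphi$, and let $h$ absorb both $e_j$ and $\varphi$. We have $A_\varphi\subset4A_h$, and $\operatorname{vol}A_h\le L\operatorname{vol}A_\varphi$ because $\varphi$ is terminal. By (8), $A_h\subset O(L)A_\varphi$.

Now apply (12) along the chain $e_0,\dots,e_j,h$, and once to $\varphi$ and $h$. This shows that $4^{j+2}A_h$ contains $A_e$, $I_e-I_\varphi$ and $J_e-J_\varphi$. Since $B\subset A_e$, the second statement follows.

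Suppose that $\varphi$ is fat. Then $\frac\rho4B\subset A_h$, so Proposition 7 applies to both $\varphi$ and $h$. By (13),
$$\gamma_{\lambda_h}(e)=O(4^j\omega/\rho),\qquad\gamma_{\lambda_h}(\varphi)=O(\omega/\rho),\qquad\gamma_{\lambda_\varphi}(\varphi)=O(\omega/\rho).$$
Let $\lambda\ge\hat g$ be affine and $a\in A_\varphi$. The values of $\lambda-\hat g$ at $v_\varphi+a$ and $v_\varphi-a$ are nonnegative, and by (11) their sum is less than $2\gamma_\lambda(\varphi)$. Hence $\lambda_h$ and $\lambda_\varphi$ are both within $O(\omega/\rho)$ of $\hat g$ on $v_\varphi+\rho B$. Being affine, they differ by $O(\omega Q/\rho^2)$ on $QB$.

For $x,p$ as in the third statement, $v=x-p$ lies in $v_e+B$ and satisfies $g(v)>c_e$. Therefore
$$\lambda_\varphi(v)-g(v)\le\gamma_{\lambda_h}(e)+O(|\nabla\lambda_h|)+O(\omega Q/\rho^2)=O\big(4^j\omega Q^{-3/4}+\omega Q^{-1/2}\big).$$
For large $Q$, this is at most $\omega Q^{-1/3}$. The other inequality in (15) holds because $g\le\hat g\le\lambda_\varphi$.

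The whole construction involves $Q^{O(1)}$ polytopes, each of complexity $Q^{O(1)}$, in fixed dimension. □

### 4.4 Recursive Algorithm

The regions $A_\varphi$ are oblique. To turn them back into boxes, we use a standard algorithmic form of the discrete John theorem [22].

**Proposition 9.** *Let $D\subset\mathbb R^k$ be a symmetric rational polytope containing the standard unit vectors. In time polynomial in its description, one can find a basis $b_1,\dots,b_k$ of $\mathbb Z^k$ and integers $m_i\ge0$ such that $\prod_i(2m_i+1)=O(\operatorname{vol}D)$, and every lattice vector of $D$ equals $\sum_i\xi_ib_i$ with $|\xi_i|\le m_i$.*

**Proof.** Choose $k$ vertices of $D$ with the largest absolute determinant, and use the Euclidean structure in which they are orthonormal. Then $D$ lies between the unit cross-polytope and the cube $[-1,1]^k$. In this structure, $\mathbb Z^k$ has determinant $\Theta(1/\operatorname{vol}D)$ and contains $k$ independent vectors of length $O(1)$.

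The algorithm of Lenstra, Lenstra and Lovász [23] returns a basis with two properties. The product of its lengths is at most a constant times the determinant. Each length is at most a constant times the largest length in any set of $k$ independent lattice vectors, and so is $O(1)$ here. By Cramer's rule and Hadamard's inequality, the lattice vectors of $D$ have $|\xi_i|=O(1/|b_i|)$. Taking $m_i$ of this order gives the result. □

We fix $Q$ and, for $F_+$, a tolerance $\varepsilon>0$. An instance is solved as follows.

1. If $k=0$, evaluate the single pair. If the rule is $F_+$ and $\omega\le\varepsilon$, replace $g$ by $0$ wherever it is finite.
2. If some $n_i<Q$, create one instance of dimension $k-1$ for each of the $n_i^2$ values of $(x_i,p_i)$, and go to Step 5.
3. Otherwise, compute the first candidates and the family $\mathcal F$.
4. For each $\varphi\in\mathcal F$ with an assigned live pair, create the instance described below.
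5. Solve the new instances recursively, and keep the best candidate for each $x$.

For Step 4, put $D=\operatorname{conv}(\mathbb Z^k\cap\kappa A_\varphi)+[-1,1]^k$, in cell units. Choose image points $x_0$ in cell $I_\varphi$ and $p_0$ in cell $J_\varphi$. If $(x,p)$ lies in a live pair assigned to $\varphi$, then $x-x_0$ and $p-p_0$ lie in $D$.

Return to the original units, in which $D$ contains the unit vectors, and apply Proposition 9. The new instance has the points $x_0+\sum_i\xi_ib_i$ and the centers $p_0+\sum_i\zeta_ib_i$, where $|\xi_i|,|\zeta_i|\le m_i$. Centers outside the old box get the value $-\infty$, and answers for points outside it are ignored. The new kernel, a function of $\xi-\zeta$, is obtained from $g$ by an affine substitution. It is thus still concave or quasi-concave.

If $\varphi$ is fat, we make one more change. We replace $g$ by $g-\lambda_\varphi$ where (15) holds, and by $-\infty$ elsewhere. We also subtract the linear part of $\lambda_\varphi$, evaluated at $p$, from $f(p)$. For a fixed $x$, this shifts all retained values by the same amount. The new kernel is concave, with oscillation at most $\omega Q^{-1/3}$.

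**Theorem 2.** *Let $f$ be any image with $N$ points in fixed dimension.*

1. *If $g$ is quasi-concave, the transformations with rules $F_\wedge$ and $F_\circ$ can be computed exactly in $N\cdot2^{O((\log N)^{2/3})}$ operations. This includes the distance transformation and the local thickness for every norm.*
2. *If $g$ is concave with oscillation $\omega$, and $\varepsilon>0$, one can find for every $x$ a center $p$ with $f(p)+g(x-p)\ge H(x)-\varepsilon$ in $N\cdot2^{O(\Lambda^{2/3})}$ operations, where $\Lambda=\log N+\log(2+\omega/\varepsilon)$.*

*In particular, the dilation can be computed exactly in $N\cdot2^{O((\log N)^{2/3})}$ operations for every flat convex structuring element. The same holds for every concave kernel with $\omega=N^{O(1)}$ when the finite values of $f$ and $g$ are integers.*

**Proof.** We first check correctness. If the first candidate of $x$ is not optimal, then any optimal center forms a live pair of cells with $x$, and its value exceeds $Z_I$. By Proposition 8, this center and $x$ appear together in one of the new instances, and the restriction (15) does not remove them.

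The only source of error is the flattening in Step 1. It costs at most $\varepsilon$. It changes the problem at most once along a branch of the recursion, since the oscillation is zero afterwards. Flat kernels therefore incur no error, and $\varepsilon=1/2$ gives an exact answer for integer data.

We now bound the cost. For the first statement, put $\Lambda=\log N$. Choose $\log Q=\Theta(\Lambda^{2/3})$, with $Q$ above the required constant.

In cell units, $D$ is contained in the closure of $2\kappa A_\varphi$. The instance created for $\varphi$ thus has size
$$O\big(\kappa^k\operatorname{vol}(A_\varphi)\,m/Q^k\big).$$
By Proposition 8, the instances created in Step 4 have total size at most $\beta m$, where
$$\beta=O(\kappa^k)=2^{O(\Lambda^{1/3})}.$$
For a thin $\varphi$, the new size is $O(\kappa^kQ^{-1/4}m)\le Q^{-1/5}m$.

Consider one branch of the recursion.

- Step 2 occurs at most $d$ times and does not increase the size.
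- A fat step occurs only while $\omega>\varepsilon$, by Proposition 7 and Step 1. It divides the oscillation by at least $Q^{1/3}$, and no step increases the oscillation. There are thus $O(\Lambda^{1/3})$ fat steps. Together they multiply the size by at most $2^{O(\Lambda^{2/3})}$.
- Each thin step divides the size by at least $Q^{1/5}$. There are thus $O(\Lambda^{1/3})$ thin steps.

The depth of the recursion is therefore $O(\Lambda^{1/3})$.

Give an instance the weight $mQ^k$. Step 2 does not increase the total weight, and Step 4 multiplies it by at most $\beta$. The total size of all instances is hence at most
$$N\,Q^d\,\beta^{O(\Lambda^{1/3})}=N\cdot2^{O(\Lambda^{2/3})}.$$
Apart from recursive calls, an instance costs $(Q\Lambda)^{O(1)}$ times the sum of its own size and the sizes of its children. This factor is also $2^{O(\Lambda^{2/3})}$. □

## 5 DISCUSSION

### 5.1 Links with Convex and Computational Geometry

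For a paraboloid, the maximizing centers in (1) form the power labeling of [1]. The map from points to centers is then monotone, and indexing its graph by $x+p$ is Minty's parametrization [24]. Propositions 4 and 6 are approximate versions of this parametrization for other rules and shapes.

Several other ingredients are borrowed. Separated pairs are the grid form of the well-separated pair decomposition [25]. Selecting a maximal disjoint family of Macbeath regions comes from economic cap coverings [21]. Here the regions are placed at the sums $x+p$ and depend on the image, which is why the absorption step is needed. Covering the relevant pairs by structured blocks is also the strategy of Chan and Lewenstein [26] and of Bringmann and Cassis [27], under assumptions on both input sequences.

### 5.2 Applications to Drainage and Optimal Transport

In morphological drainage [28], a point is invaded at radius $t$ if it lies in an open ball of radius $t$ whose center can be reached from an inlet through grid points at distance at least $t$ from the background. Let $f(p)$ be the largest $t$ for which $p$ can be reached, using steps along the axes. A bottleneck path computation gives $f$ in $O(N\log N)$ operations.

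The distance map changes by at most 1 between neighbors, so $f$ does too. The largest radius at which $x$ is invaded is $\max\{f(p):|x-p|<f(p)\}$. Theorem 1 thus gives the invaded sets for all radii at once in $O(N\log N)$ operations.

In optimal transport, the $c$-transform for a convex cost $c(x-p)$ is, up to sign, the case $F_+$ with $g=-c$. The fast transform of [18] needs a separable cost. Theorem 1 computes the grid transform exactly for all costs $|x-p|^q$ with $q\ge1$. Theorem 2 computes it to inverse polynomial accuracy in $N^{1+o(1)}$ operations for every convex cost with polynomially bounded oscillation.

## 6 CONCLUSION

We have shown that, in every fixed dimension, convexity can replace separability in envelope transformations at the price of a factor $N^{o(1)}$. For the Euclidean local thickness and the dilation by a ball, the price is one logarithm. The local thickness, which encodes the unions of inscribed balls above every radius, thus costs nearly as little as the single union computed by the REDT of [1].

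These results concern operation counts. The constants grow quickly with $d$, and no implementation is reported. The algorithm of Section 4 is mainly of theoretical interest.

Three questions remain open: whether the logarithms in Theorem 1 can be removed, whether the overhead in Theorem 2 can be made polylogarithmic, and whether its dependence on $\omega/\varepsilon$ can be avoided for real concave kernels that are neither flat nor isotropic.
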